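\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[1]{\langle #1\rangle}

\begin{document}
\title{Boundary renormalisation of the KPZ equation\\ via reflected Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gerencs\'er and Hairer showed that, when a space-time mollification of the noise is removed from the KPZ equation on an interval, the Neumann boundary data change by a constant that depends on the mollifier. We give a short proof of this theorem by classical stochastic calculus, without regularity structures. It covers all smooth compactly supported mollifiers, gives uniform convergence on every bounded time interval, and yields the explicit constants. For asymmetric mollifiers that generate a drift, it also shows that one term in the originally stated boundary data has to be deleted.
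\end{abstract}

\tableofcontents

\section{Introduction}

The KPZ equation on $D=[-1,1]$ with Neumann boundary data $b_\pm\in\R$ is
\[
\partial_t u=\tfrac12\partial_x^2u+(\partial_xu)^2+\xi,\qquad \partial_xu(t,\pm1)=b_\pm,\qquad u(0,\cdot)=u_0,
\]
where $\xi$ is white noise on $\R^2$. Its solutions are too rough for either the square or the boundary condition to have a classical meaning. The \emph{Hopf--Cole solution} is defined as $u=\frac12\log Z$, where $Z$ is the mild It\^o solution of
\begin{equation}\label{e:SHE}
\partial_tZ=\tfrac12\partial_x^2Z+2Z\xi,\qquad \partial_xZ(t,\pm1)=2b_\pm Z(t,\pm1),\qquad Z(0,\cdot)=e^{2u_0}.
\end{equation}
Gerencs\'er and Hairer \cite[Thm~1.7]{GH} discovered that smooth approximations converge to a Hopf--Cole solution whose boundary data are in general not the ones imposed. Their proof extends the theory of regularity structures \cite{H} to modelled distributions that blow up at the boundary. It also takes as input the convergence of the renormalised models for the KPZ equation \cite{HS}.

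Here we derive the result from It\^o's formula. After the Hopf--Cole transform, the approximate solution is an average over reflected Brownian paths. Since the noise is correlated in time, each path interacts with its own recent past. Near the boundary the mean of this interaction differs from its bulk value, and the difference adds up to a multiple of the boundary local time. In the Feynman--Kac formula, such a term is exactly a change of boundary data.

\subsection{Main result}

Let $\rho$ be a smooth compactly supported function on $\R^2$ with integral $1$. No sign or symmetry is assumed. Put $\rho_\eps(t,x)=\eps^{-3}\rho(\eps^{-2}t,\eps^{-1}x)$ and $\xi_\eps=\rho_\eps*\xi$, and let $\hat u^\eps$ be the classical solution of
\[
\partial_t\hat u^\eps=\tfrac12\partial_x^2\hat u^\eps+(\partial_x\hat u^\eps)^2+\xi_\eps,\qquad
\partial_x\hat u^\eps(t,\pm1)=\hat b_\pm,\qquad \hat u^\eps(0,\cdot)=\hat u_0 .
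\]

\begin{theorem}\label{thm:main}
There are constants $a,c\in\R$ and $C_\eps\to\infty$, depending only on $\rho$, with the following property. For all $\hat b_\pm\in\R$, $\hat u_0\in C(D)$ and $T>0$, the functions
\[
u^\eps(t,x)=\hat u^\eps(t,x)-C_\eps t-cx
\]
converge in probability as $\eps\to0$, uniformly on $[0,T]\times D$, to the Hopf--Cole solution with
\[
u_0(x)=\hat u_0(x)-cx,\qquad b_\pm=\hat b_\pm\pm a .
\]
If $\rho$ is even in the space variable, then $c=0$.
\end{theorem}

\begin{remark}
The boundary data stated in \cite[Thm~1.7]{GH} are $\hat b_\pm-c\pm a$. The two formulas agree when $c=0$, in particular for symmetric mollifiers. When $c\neq0$, the term $-c$ has to be deleted. The drift does produce it, but the boundary layers at $\pm1$ have masses $a\pm c$ rather than $a$, and
\[
\hat b_\pm-c\pm(a\pm c)=\hat b_\pm\pm a .
\]
In Section~\ref{sec:asym} we show that no other choice of constants restores the original formula, and we check ours against a symmetry of the problem.
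\end{remark}

\begin{remark}
The closest earlier argument is that of Gu and Tsai \cite{GT}. They prove convergence at a fixed point $(t,x)$ for the stochastic heat equation on the whole line, using a covariance that is even in space. From them we take the plan of proving an $L^2$ Cauchy property through Feynman--Kac moments, which goes back to \cite{BC}. We also take the representation of the self-interaction as a stochastic integral, and the form of $C_\eps$. What we add is the treatment of the boundary, of the drift, and of uniform convergence. Two of their steps also become shorter: weak convergence in $L^2$ replaces the martingale central limit theorem, and Young's inequality replaces the analysis of intersection local times.

Another short Wong--Zakai argument, for mollifiers much narrower in time than parabolic ones, is given in \cite{G}. Reflected Brownian paths are used in \cite{BL} for the KPZ equation on an interval with noise that is white in time.
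\end{remark}

\begin{remark}
Our proof depends on the Hopf--Cole transform. It does not replace the general theory of \cite{GH}, which also applies to the generalised parabolic Anderson model and to $\Phi^4_3$ \cite{GH2}. We do not discuss Dirichlet problems.
\end{remark}

The constants $a$ and $c$ are the same as in \cite{GH}. Let $\bar\rho(z)=\rho(-z)$ and $R=\rho*\bar\rho$, so that $\xi_\eps$ has covariance $R_\eps=\rho_\eps*\bar\rho_\eps$. With $N_s$ the centred Gaussian density of variance $s$,
\begin{align}
a&=2\int_0^\infty\!\!\int_\R R(s,y)\Big(\int_{|y|}^\infty N_s(q)\,dq-|y|N_s(y)\Big)dy\,ds,\label{e:a}\\
c&=2\int_0^\infty\!\!\int_\R R(s,y)\,y\,N_s(y)\,dy\,ds.\label{e:c}
\end{align}
If $\rho$ is even in space then so is $R$, which gives the last claim of the theorem.

Section~\ref{sec:elements} lists the classical facts that we use. Section~\ref{sec:paths} studies the interaction of a path with itself, where all three constants arise, and with an independent path. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:KPZ}.

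\section{Elements of stochastic analysis}\label{sec:elements}

Fix $T>0$. Implicit constants are uniform over $\eps\in(0,1]$, points of $D$, and times in $[0,T]$. A parabolic rescaling of $\rho$ only reparametrises $\eps$ and leaves $a$ and $c$ unchanged. We may therefore assume that $R(s,\cdot)=0$ for $|s|\ge1$.

\subsection{Reflected Brownian motion}

Let $B$ be a standard Brownian motion on its canonical space. We write $\E$ for expectation over Brownian paths and $\EE$, $\PP$ for expectation and probability over $\xi$. Reflected Brownian motion in $D$ is the $B$-adapted process
\begin{equation}\label{e:X}
X_t=x+B_t+L^-_t-L^+_t ,
\end{equation}
where $L^\pm$ are continuous, start from $0$, and increase only when $X=\pm1$. It has the law of $\Pi(x+B)$, where the folding map $\Pi\colon\R\to D$ is the identity on $D$ and is symmetric about $\pm1$. Its semigroup $P_t$ therefore has a kernel that inherits the Gaussian bounds
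\begin{equation}\label{e:heat}
P_t(x,y)\lesssim t^{-1/2},\qquad \|\partial_xP_t(x,\cdot)\|_{L^1}\lesssim t^{-1/2},\qquad \|\partial_tP_t(x,\cdot)\|_{L^1}\lesssim t^{-1}.
\end{equation}
For $G\in C^2(D)$, It\^o's formula reads
\begin{equation}\label{e:Ito}
\frac12\int_0^tG''(X_s)\,ds=G(X_t)-G(x)-\int_0^tG'(X_s)\,dB_s+G'(1)L^+_t-G'(-1)L^-_t .
\end{equation}
For smooth $V$ and continuous initial condition $z_0$, the solution of $\partial_tz=\frac12\partial_x^2z+Vz$ with $\partial_xz(t,\pm1)=2b_\pm z(t,\pm1)$ is given by the Feynman--Kac formula
\begin{equation}\label{e:FK}
z(t,x)=\E\Big[z_0(X_t)\exp\Big(\Lambda^b_t+\int_0^tV(t-s,X_s)\,ds\Big)\Big],\qquad \Lambda^b_t=2b_+L^+_t-2b_-L^-_t .
\end{equation}

\begin{definition}
Let the random variable $Y$ and the number $\eta>0$ depend on parameters such as $\eps,x,t$. We write $Y=\cO(\eta)$ if, for each $\lambda>0$, $\E e^{\lambda|Y|/\eta}$ is bounded uniformly in the parameters.
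\end{definition}

This property is stable under sums and implies $\|Y\|_{L^p}\lesssim\eta$ for all $p<\infty$. If $Y_\eps=\cO(1)$ converges in probability, then $e^{Y_\eps}$ converges in every $L^p$, $p<\infty$, by uniform integrability.

If $H$ is adapted and $|H|\lesssim1$, the exponential martingale gives $\int_0^tH\,dB=\cO(\sqrt t)$. Since $\Pi$ is $1$-Lipschitz, $X_t-x=\cO(\sqrt t)$. Taking $G(y)=(y\pm1)^2$ in \eqref{e:Ito} then gives $L_t^\pm=\cO(\sqrt t)$.

\subsection{Wick exponentials}

For $\phi\in L^2(\R^2)$ let $\cE(\phi)=\exp(\xi(\phi)-\frac12\|\phi\|^2)$. Then $\EE[\cE(\phi)\cE(\psi)]=e^{\scal{\phi,\psi}}$, and the $\cE(f)$ with $f\in C_c^\infty(\R^2)$ span a dense subspace of the square integrable functionals of $\xi$.

Nelson's hypercontractivity theorem \cite{N} states that, for $p\ge2$, the operator that multiplies the $n$th Wiener chaos by $(p-1)^{-n/2}$ is a contraction from $L^2(\PP)$ to $L^p(\PP)$. This operator maps $\cE(\sqrt{p-1}\,\phi)$ to $\cE(\phi)$. Hence, for every finite signed measure $\mu$ on a bounded subset of $L^2(\R^2)$,
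\begin{equation}\label{e:Nelson}
\Big\|\int\cE(\phi)\,\mu(d\phi)\Big\|_{L^p(\PP)}^2\le\iint e^{(p-1)\scal{\phi,\psi}}\,\mu(d\phi)\,\mu(d\psi).
\end{equation}
This is a known way of reducing Feynman--Kac moments to second moments, see \cite{L}.

\subsection{The stochastic heat equation}\label{sec:SHE}

We need only the two facts that make the Hopf--Cole solution well defined. Let $P^b$ be the heat semigroup with the boundary conditions of \eqref{e:SHE}. First, for $u_0\in C(D)$ and $b_\pm\in\R$ there is a unique adapted $Z$ with $\sup_{[0,T]\times D}\EE Z^2<\infty$ such that
\begin{equation}\label{e:mild}
Z(t,x)=P^b_te^{2u_0}(x)+2\int_0^t\!\!\int_DP^b_{t-s}(x,y)Z(s,y)\,\xi(ds,dy),
\end{equation}
see \cite[Prop.~2.7]{CS} and \cite[Sec.~4]{P}. Second, if $b_\pm=0$, the continuous version of $Z$ is almost surely strictly positive on $[0,T]\times D$, see \cite{M} and \cite[Prop.~2.7]{CS}.

\section{Interactions of Brownian paths}\label{sec:paths}

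Given $(t,x)$ and an interval $J\subset[0,t]$, define $\phi^\eps_J=\phi^\eps_J(X)\in L^2(\R^2)$ by
\[
\phi^\eps_J(z)=2\int_J\rho_\eps\big((t-s,X_s)-z\big)\,ds .
\]
Thus $\xi(\phi_J^\eps)=2\int_J\xi_\eps(t-s,X_s)\,ds$, and
\begin{equation}\label{e:cov}
\scal{\phi^\eps_J,\phi^\eps_{J'}}=4\int_J\int_{J'}R_\eps(s-r,X_r-X_s)\,ds\,dr .
\end{equation}

\subsection{Self-interaction}

The renormalised self-interaction of a path is
\[
S^\eps_t=\tfrac12\|\phi^\eps_{[0,t]}\|^2-2C_\eps t=4\iint_{0<r<s<t}R_\eps(s-r,X_r-X_s)\,dr\,ds-2C_\eps t .
\]

\begin{proposition}\label{prop:self}
One can choose $C_\eps\to\infty$, depending only on $\rho$, so that $S_t^\eps=\cO(\sqrt t)$ and, for each $(t,x)$,
\[
e^{S^\eps_t}\longrightarrow\exp\big(2a(L^+_t+L^-_t)-2c(X_t-x)\big)\qquad\text{weakly in }L^2 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: decomposition.} We use a corrector, as is customary in homogenisation. For $\tau\ge0$ and $y,y'\in D$, let
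\[
U(\tau,y,y')=4\int_0^\infty\E\,R_\eps\big(\tau+\theta,\,y-\Pi(y'+B_\theta)\big)\,d\theta .
\]
Let $\tilde U$ be the same expression without $\Pi$, which is a function of $\tau$ and $y-y'\in\R$. Write $U'$, $\tilde U'$ for the derivatives in $y'$. Only $\tau+\theta\le\eps^2$ contributes, and $|R_\eps|\lesssim\eps^{-3}$, $|\partial_yR_\eps|\lesssim\eps^{-4}$. Moreover, $\Pi$ has no effect unless $|B_\theta|\ge1-|y'|$. So $U$ and $\tilde U$ vanish for $\tau\ge\eps^2$, and
\begin{equation}\label{e:U}
\eps|U|+\eps^2|U'|+\eps^2|\tilde U'|\lesssim1,\qquad
\eps|U-\tilde U|+\eps^2|U'-\tilde U'|\lesssim e^{-(1-|y'|)^2/2\eps^2}.
\end{equation}
By Duhamel's formula with a Lipschitz source, $U$ is a classical solution of
\[
(\partial_\tau+\tfrac12\partial_{y'}^2)U=-4R_\eps(\tau,y-y'),\qquad U'(\tau,y,\pm1)=0 .
\]
Apply It\^o's formula to $s\mapsto U(s-r,X_r,X_s)$ on $[r,t]$ and integrate over $r\in[0,t]$. By the stochastic Fubini theorem,
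\begin{equation}\label{e:dec}
S^\eps_t+2C_\eps t=\int_0^tU(0,X_r,X_r)\,dr+\int_0^tH_s\,dB_s-\int_0^tU(t-r,X_r,X_t)\,dr ,
\end{equation}
where $H_s=\int_0^sU'(s-r,X_r,X_s)\,dr$. By \eqref{e:U} we have $|H|\lesssim1$, so the stochastic integral is $\cO(\sqrt t)$. The last term is at most a constant times $\eps^{-1}(t\wedge\eps^2)\le\eps\wedge\sqrt t$ in absolute value.

\medskip\noindent
\emph{Step 2: the boundary layer.} We have $\tilde U(0,y,y)=\kappa/\eps$ where, by Plancherel's theorem,
\[
\kappa=4\int_0^\infty\!\!\int_\R R(s,y)N_s(y)\,dy\,ds=\frac1{\pi^2}\int_{\R^2}|\hat\rho(\omega,k)|^2\frac{2k^2}{4\omega^2+k^4}\,d\omega\,dk>0 .
\]
Put $v_\eps(y)=U(0,y,y)-\kappa/\eps$. By \eqref{e:U}, $v_\eps$ is bounded in $L^1(D)$ and tends to $0$ locally uniformly in $(-1,1)$.

To find its mass near $1$, substitute $y=1-\eps\ell$, $\theta=\eps^2s$ and $B_\theta=\eps q$. For small $\eps$ we then have $y-\Pi(y+B_\theta)=\eps(|\ell-q|-\ell)$. Dominated convergence, justified by \eqref{e:U}, gives
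\[
\lim_{\eps\to0}\int_0^1v_\eps=4\int_0^\infty\!\!\int_0^\infty\!\!\int_\R\big[R(s,|\ell-q|-\ell)-R(s,-q)\big]N_s(q)\,dq\,ds\,d\ell .
\]
The bracket vanishes unless $\ell<q$. Integrating in $\ell$ first, we obtain
\[
\int_0^\infty\!\!\int_0^\infty\Big(2\int_{-q}^qR(s,y)\,dy-4qR(s,-q)\Big)N_s(q)\,dq\,ds=a+c ,
\]
by \eqref{e:a}, \eqref{e:c} and the identity $4\max(-y,0)=2|y|-2y$. Reflecting space preserves $a$ and changes the sign of $c$, so $\int_{-1}^0v_\eps\to a-c$.

Now use \eqref{e:Ito} with $G_\eps''=2v_\eps$ and $G_\eps(0)=G_\eps'(0)=0$. The functions $G'_\eps$ are uniformly bounded, tend to $0$ on $(-1,1)$, and satisfy $G_\eps'(\pm1)\to\pm2(a\pm c)$. Since $X$ spends zero time at $\pm1$, the stochastic integral in \eqref{e:Ito} tends to $0$ in $L^2$. Hence $\int_0^tv_\eps(X_r)\,dr=\cO(\sqrt t)$ and
\begin{equation}\label{e:layer}
\int_0^tv_\eps(X_r)\,dr\longrightarrow2(a+c)L^+_t+2(a-c)L^-_t\qquad\text{in probability.}
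\end{equation}

\medskip\noindent
\emph{Step 3: the martingale.} Let $\tilde H_s=\int_0^s\tilde U'(s-r,B_r,B_s)\,dr$, which is uniformly bounded. For $s\ge\eps^2$ it is a function of the increments of $B$ on $[s-\eps^2,s]$, and by scaling its law depends on neither $s$ nor $\eps$. Call its variance $\sigma^2$. Its mean is
\[
-4\int_0^\infty\!\!\int_0^\infty\E\,\partial_yR(\tau+\theta,B_{\tau+\theta})\,d\tau\,d\theta
=-4\int_0^\infty s\,\E\,\partial_yR(s,B_s)\,ds=-2c ,
\]
because $s\,\E\,\partial_yR(s,B_s)=\E[B_sR(s,B_s)]$. Values of $\tilde H$ at times more than $\eps^2$ apart are independent. So, for bounded deterministic $g$, the following two integrals have variance $\lesssim\eps^2$, and
\begin{equation}\label{e:LLN}
\int_0^tg_s\tilde H_s\,ds\to-2c\int_0^tg_s\,ds,\qquad\int_0^t\tilde H_s^2\,ds\to(\sigma^2+4c^2)t\qquad\text{in }L^2 .
\end{equation}
For fixed $s>0$ we have $|X_s|<1$ almost surely. Then $X$ and $B$ have the same increments on $[s-\eps^2,s]$ for small $\eps$, and \eqref{e:U} gives $H_s-\tilde H_s\to0$. By bounded convergence, \eqref{e:LLN} also holds for $H$.

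Write $M(H)=\exp(\int_0^tH\,dB-\frac12\int_0^tH^2ds)$. Since $M(H+g)$ has mean $1$ and is bounded in every $L^p$,
\[
\E[M(H)M(g)]=\E\big[M(H+g)\,e^{\int_0^tgH\,ds}\big]\longrightarrow e^{-2c\int_0^tg\,ds}=\E[M(-2c)M(g)] .
\]
The $M(g)$ span a dense subspace of the square integrable functionals of $B|_{[0,t]}$. Hence $M(H)\to M(-2c)=e^{-2cB_t-2c^2t}$ weakly in $L^2$.

\medskip\noindent
\emph{Step 4: conclusion.} Set $2C_\eps=\kappa/\eps+\sigma^2/2$. Steps 1 and 2 give $S_t^\eps=\cO(\sqrt t)$. By \eqref{e:dec}, \eqref{e:layer} and \eqref{e:LLN}, we have $e^{S_t^\eps}=M(H)e^{Y_\eps}$, where $Y_\eps=\cO(1)$ and
\[
Y_\eps\to2(a+c)L_t^++2(a-c)L_t^-+2c^2t\qquad\text{in probability.}
\]
The factor $M(H)$ converges weakly and is bounded in every $L^p$, while $e^{Y_\eps}$ converges in every $L^p$. Their product thus converges weakly in $L^2$ to
\[
\exp\big(2a(L^+_t+L^-_t)-2c(B_t+L^-_t-L^+_t)\big).
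\]
By \eqref{e:X}, this is the claimed limit.
\end{proof}

\subsection{Mutual interaction}

\begin{lemma}\label{lem:mutual}
Let $X'$ be an independent copy of $X$, let $0<h\le t$, and let $J\subset[0,h]$ and $J'\subset[0,t]$ be intervals. Then
\[
I_{\eps,\eps'}=\scal{\phi^\eps_J(X),\phi^{\eps'}_{J'}(X')}
\]
is $\cO(h^{1/4})$, and it converges in $L^2$ as $\eps,\eps'\to0$.
\end{lemma}

\begin{proof}
Define $g_{n,J}$ on $(\R^2)^n$ as follows. Its value at $(t-s_i,y_i)_{i\le n}$ is the density of $(X_{s_i})_{i\le n}$ at $(y_i)_{i\le n}$ if the $s_i$ are distinct positive points of $J$, and is zero otherwise. Then $\E[(\phi_J^\eps)^{\otimes n}]=2^n\bar\rho_\eps^{\otimes n}*g_{n,J}$, so by independence
\begin{equation}\label{e:moments}
\E I_{\eps,\eps'}^n=4^n\scal{\bar\rho_\eps^{\otimes n}*g_{n,J},\ \bar\rho_{\eps'}^{\otimes n}*g_{n,J'}} .
\end{equation}
By \eqref{e:heat}, $\int P_s(x,y)^2dy\le Ks^{-1/2}$ for some constant $K$. With $s_0=0$, the Markov property gives
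\[
\|g_{n,J}\|_{L^2}^2\le n!\,K^n\int_{0<s_1<\dots<s_n<h}\prod_{i=1}^n(s_i-s_{i-1})^{-1/2}\,ds=\frac{n!\,K^n(\pi h)^{n/2}}{\Gamma(1+n/2)} .
\]
The same bound holds for $J'$ with $T$ in place of $h$. The Cauchy--Schwarz and Young inequalities in \eqref{e:moments} now give $\E I_{\eps,\eps'}^{2k}\le(2k)!\,(K'\sqrt h)^k/k!$ for some constant $K'$. Summing over $k$ yields $\E\cosh(\lambda I_{\eps,\eps'}/h^{1/4})\le e^{K'\lambda^2}$, which is the first claim.

As in \eqref{e:moments},
\[
\E[I_{\eps,\eps'}I_{\delta,\delta'}]=16\scal{(\bar\rho_\eps\otimes\bar\rho_\delta)*g_{2,J},\ (\bar\rho_{\eps'}\otimes\bar\rho_{\delta'})*g_{2,J'}} .
\]
Since $g_{2,J},g_{2,J'}\in L^2$, this tends to $16\scal{g_{2,J},g_{2,J'}}$ as the four parameters tend to $0$. So $I_{\eps,\eps'}$ is Cauchy in $L^2$.
\end{proof}

\section{Convergence to the Hopf--Cole solution}\label{sec:KPZ}

Take $C_\eps$ from Proposition~\ref{prop:self}, take $u_0$ and $b_\pm$ as in Theorem~\ref{thm:main}, and let $Z$ solve \eqref{e:mild}. Set $Z^\eps_t(x)=e^{2u^\eps(t,x)}$. The function $e^{2\hat u^\eps}$ solves the linear equation with potential $V=2\xi_\eps$ and boundary data $\hat b_\pm$. So \eqref{e:FK} gives
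\begin{equation}\label{e:rep}
Z^\eps_t(x)=\E\big[e^{W^\eps}\cE(\phi^\eps_{[0,t]})\big],\qquad W^\eps=2u_0(X_t)+A_t+S^\eps_t,
\end{equation}
where $A_t=\Lambda^{\hat b}_t+2c(X_t-x)=\cO(\sqrt t)$. Note that $\Lambda^{\hat b}+2a(L^++L^-)=\Lambda^b$. By Proposition~\ref{prop:self}, $W^\eps=\cO(1)$ and
\begin{equation}\label{e:weak}
e^{W^\eps}\longrightarrow e^{2u_0(X_t)+\Lambda^b_t}\qquad\text{weakly in }L^2 .
\end{equation}

\subsection{Pointwise convergence}

\begin{lemma}\label{lem:point}
For each $(t,x)$, $Z^\eps_t(x)\to Z(t,x)$ in $L^2(\PP)$.
\end{lemma}

\begin{proof}
With $J=J'=[0,t]$ in Lemma~\ref{lem:mutual}, formula \eqref{e:rep} gives
\[
\EE[Z^\eps_t(x)Z^{\eps'}_t(x)]=\E\big[e^{W^\eps(X)}e^{W^{\eps'}(X')}\,e^{I_{\eps,\eps'}}\big].
\]
Let $\eps,\eps'\to0$. The product of the first two factors is a tensor product of weakly convergent families, so it converges weakly in $L^2$. The third factor converges strongly in $L^2$ by Lemma~\ref{lem:mutual}. The expectation therefore has a limit, and $Z^\eps_t(x)$ is Cauchy in $L^2(\PP)$.

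We identify the limit by its $S$-transform, that is, by testing against $\cE(f)$ for $f\in C_c^\infty(\R^2)$. Since $\rho_\eps*f\to f$ uniformly, \eqref{e:weak} gives
\begin{align*}
\EE[Z^\eps_t(x)\cE(f)]&=\E\exp\Big(W^\eps+2\int_0^t(\rho_\eps*f)(t-s,X_s)\,ds\Big)\\
&\longrightarrow\E\exp\Big(2u_0(X_t)+\Lambda^b_t+2\int_0^tf(t-s,X_s)\,ds\Big).
\end{align*}
By \eqref{e:FK}, this limit is the unique bounded solution of
\[
z_t=P_t^be^{2u_0}+2\int_0^tP^b_{t-s}(f_sz_s)\,ds .
\]
For adapted square integrable $\psi$, It\^o's isometry gives $\EE[\cE(f)\int\psi\,d\xi]=\int f\,\EE[\cE(f)\psi]$. Applied to \eqref{e:mild}, this shows that $\EE[Z(t,x)\cE(f)]$ is a bounded solution of the same equation. Since the $\cE(f)$ span a dense subspace, the limit of $Z_t^\eps(x)$ is $Z(t,x)$.
\end{proof}

\subsection{Uniform convergence}

Regularity in both variables follows from one estimate, which says that switching off the noise for a short time has little effect.

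\begin{lemma}\label{lem:short}
For $p\ge2$ and $0<h\le t$, one has $\|Z^\eps_t(x)-P_hZ^\eps_{t-h}(x)\|_{L^p(\PP)}\lesssim h^{1/8}$.
\end{lemma}

\begin{proof}
By \eqref{e:rep} and the Markov property, $P_hZ^\eps_{t-h}(x)=\E[e^{W_h}\cE(\phi^\eps_{[h,t]})]$, where
\[
W_h=2u_0(X_t)+A_t-A_h+\tfrac12\|\phi^\eps_{[h,t]}\|^2-2C_\eps(t-h).
\]
Here $W_0=W^\eps$, and
\[
W_0-W_h=A_h+S^\eps_h+\scal{\phi^\eps_{[0,h]},\phi^\eps_{[h,t]}}=\cO(\sqrt h),
\]
because \eqref{e:cov} bounds the inner product by a constant times $\eps^{-1}(h\wedge\eps^2)\le\sqrt h$. For $i,j\in\{0,h\}$, put
\[
Y_{ij}=W_i(X)+W_j(X')+(p-1)\scal{\phi^\eps_{[i,t]}(X),\phi^\eps_{[j,t]}(X')} .
\]
Lemma~\ref{lem:mutual} gives $Y_{ij}=\cO(1)$ and $Y_{0j}-Y_{hj}=\cO(h^{1/4})$. By \eqref{e:Nelson} and the inequality $|e^y-e^{y'}|\le|y-y'|(e^y+e^{y'})$,
\[
\|Z^\eps_t(x)-P_hZ^\eps_{t-h}(x)\|_{L^p(\PP)}^2\le\E\big[(e^{Y_{00}}-e^{Y_{h0}})-(e^{Y_{0h}}-e^{Y_{hh}})\big]\lesssim h^{1/4}.\qedhere
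\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F_t=Z^\eps_t-P_te^{2u_0}$. By the semigroup property, Lemma~\ref{lem:short} also holds for $F$. The case $h=t$ gives $\|F_t(x)\|_{L^p(\PP)}\lesssim t^{1/8}$. For $t\le t'$ and $\delta=|t-t'|^{1/2}+|x-x'|\le1$, we claim that
\[
\|F_t(x)-F_{t'}(x')\|_{L^p(\PP)}\lesssim\delta^{1/8}.
\]
If $t\le\delta$, each of the two terms obeys this bound. If $t>\delta$, Lemma~\ref{lem:short} lets us replace them by $P_\delta F_{t-\delta}(x)$ and $P_{\delta+t'-t}F_{t-\delta}(x')$. By \eqref{e:heat} and Minkowski's inequality, the difference of these has norm
\[
\lesssim\delta^{-1/2}|x-x'|+\delta^{-1}|t-t'|\lesssim\delta^{1/2},
\]
which proves the claim.

As $p$ is arbitrary, Kolmogorov's criterion bounds a H\"older norm of $F$ in $L^2(\PP)$, uniformly in $\eps$. Applying Lemma~\ref{lem:point} on a fine finite grid, we see that $Z^\eps$ is Cauchy in $L^2(\PP;C([0,T]\times D))$. Its limit is the continuous version of $Z$.

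It remains to take logarithms. Keep $u_0$ fixed and display the dependence on $b=(b_-,b_+)$. The exponent $W^\eps$ is affine in $b$, so the Cauchy--Schwarz inequality in \eqref{e:rep} gives $Z^\eps[0]^2\le Z^\eps[b]\,Z^\eps[-b]$. This passes to the limit, and $Z[0]>0$ by Section~\ref{sec:SHE}. Hence the continuous function $Z[b]$ almost surely has a positive minimum on $[0,T]\times D$. Therefore $u^\eps=\frac12\log Z^\eps$ converges to $\frac12\log Z$ uniformly, in probability.
\end{proof}

\subsection{Asymmetric mollifiers}\label{sec:asym}

This subsection is not needed for Theorem~\ref{thm:main}. It concerns the difference from \cite[Thm~1.7]{GH}.

The case $c\neq0$ does occur. Take $\rho(t,x)=\varphi(t)\varphi(x-t)$, where $\varphi$ is an even, smooth, compactly supported probability density that is non-increasing on $\R_+$. Then $R(s,y)=\psi(s)\psi(y-s)$, where $\psi=\varphi*\varphi$ has the same properties. Thus $R(s,y)\ge R(s,-y)$ for $s,y>0$, with strict inequality somewhere, and $c>0$.

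\begin{proposition}
Suppose that $c\ne0$ and that $\hat u_0$ is not affine. Then there are no constants $C'_\eps,a',c'$ for which $\hat u^\eps-C_\eps't-c'x$ converges in probability to a Hopf--Cole solution with boundary data $\hat b_\pm-c'\pm a'$.
\end{proposition}

\begin{proof}
Suppose that $\frac12\log Z'$ is such a limit. By Theorem~\ref{thm:main}, $Z'=e^{kt+\lambda x}Z$ with $\lambda=2(c-c')$ and some constant $k$. Both $m=\EE Z$ and $\EE Z'$ are positive solutions of the heat equation, which forces $\lambda\,\partial_xm=(k-\lambda^2/2)m$. If $\lambda\ne0$, then $\log m(t,\cdot)$ is affine for all $t>0$, and so is $\hat u_0$. Hence $\lambda=k=0$. The function $m$ then satisfies both sets of boundary conditions, so $\pm a=-c\pm a'$. Adding these two identities gives $c=0$.
\end{proof}

\begin{remark}
The following check does not use the computation of the boundary layer. Take $\hat b_\pm=0$ and write $\EE e^{2\hat u^\eps(t,x)-2C_\eps t}=\int k^\eps_t(x,y)e^{2\hat u_0(y)}dy$. For every $\rho$ the covariance $R$ is even, so the law of $\xi_\eps$ is invariant under $(s,x)\mapsto(t-s,-x)$. As the Neumann Laplacian is self-adjoint, $k_t^\eps(x,y)=k_t^\eps(-y,-x)$. A limiting kernel $e^{2c(x-y)}P^b_t(x,y)$ has this symmetry only if $b_++b_-=0$. This agrees with Theorem~\ref{thm:main}, whereas the formula in \cite{GH} gives $b_++b_-=-2c$.

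The discrepancy appears to arise in the evaluation of the function $F_2$ in \cite[Sec.~6.3]{GH}. There the kernel $f^{(2)}_x$ is replaced by its mirror image, which loses the part of $F_2$ that is odd in space.
\end{remark}

\end{document}
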